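\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}

\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\stm}{\setminus}
\newcommand{\tr}{\operatorname{tr}}

\title{Monochromatic double stars and affine planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every $r$-coloring of the edges of $K_n$ contains a monochromatic tree on at least $n/(r-1)$ vertices, and affine planes show that this is tight. Gy\'arf\'as and S\'ark\"ozy asked whether, for $r\ge 3$, the same bound holds asymptotically for double stars.

We answer this question affirmatively for every $r\ge 7$. The bound holds with no error term, and equality is attained only by the colorings that come from affine planes. For these values of $r$ this also solves the problem of Gy\'arf\'as on large monochromatic subgraphs of diameter three. The cases $3\le r\le 6$ remain open, and for them we improve the known estimates. We also prove the analogous sharp bound for local $r$-colorings, for every $r\ge7$.
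\end{abstract}

\section{Introduction}

The \emph{Ramsey number} $R_r(\cF)$ of a family of graphs $\cF$ is the least $n$ such that, however the edges of $K_n$ are colored with $r$ colors, some member of $\cF$ appears in a single color. A classical case is the family of all trees of a given order. Gy\'arf\'as~\cite{G77} proved that every $r$-coloring of $E(K_n)$ contains a monochromatic tree on at least $n/(r-1)$ vertices (see also F\"uredi~\cite{Fu}). To see that this can be tight, take an affine plane of order $r-1$ and replace its points with disjoint sets of equal size. Color an edge between two different sets by the parallel class of the line through the corresponding points, and color the edges inside the sets arbitrarily with the same $r$ colors. We call such a coloring \emph{affine}. Each of its monochromatic components has exactly $n/(r-1)$ vertices.

One can ask how simple the large tree may be taken to be. A \emph{double star} is obtained by joining the centers of two disjoint stars, each of which may be a single vertex. Mubayi~\cite{Mu} and Liu, Morris and Prince~\cite{LMP} showed that every $r$-colored complete bipartite graph has a monochromatic double star on at least a $1/r$ fraction of its vertices. Consequently, the tree in Gy\'arf\'as' theorem can be taken to be a double star whenever some color class is disconnected. This fails in general for $r=2$, as the largest monochromatic double star in a random coloring has $(3/4+o(1))n$ vertices. Gy\'arf\'as and S\'ark\"ozy~\cite{GS} raised the following question (see also the survey~\cite{G11}).

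\begin{question}\label{qst:main}
Let $r\ge3$. Does every $r$-coloring of $E(K_n)$ contain a monochromatic double star on at least $n/(r-1)-o(n)$ vertices?
\end{question}

They proved a lower bound of $((r+1)n+r-1)/r^2$, which was later slightly improved by S\'ark\"ozy~\cite{Sa}. Gy\'arf\'as~\cite{G11} also posed the weaker problem of finding a monochromatic subgraph on at least $n/(r-1)$ vertices whose diameter is bounded by a constant, and suggested that the constant may be three. Ruszink\'o~\cite{Ru} obtained diameter five, and Letzter~\cite{Le} obtained diameter four by finding a triple star of this order. Carlson, Martin, Peng and Ruszink\'o~\cite{CMPR} have a partial result on diameter three for $r=3$. To our knowledge, neither Question~\ref{qst:main} nor the diameter three problem was resolved for any $r\ge3$.

We resolve both for all but four values of $r$. Throughout the paper $n\ge2$.

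\begin{theorem}\label{thm:main}
Let $r\ge7$. Then,
\begin{enumerate}
\item[$(1)$] every $r$-coloring of $E(K_n)$ contains a monochromatic double star on at least $n/(r-1)$ vertices;
\item[$(2)$] it contains one on more than $n/(r-1)$ vertices, unless the coloring is affine.
\end{enumerate}
\end{theorem}

If $\cD_s$ denotes the family of all double stars on $s$ vertices, then the first item says that $R_r(\cD_{m+1})\le (r-1)m+1$. For the remaining values of $r$ we do not answer Question~\ref{qst:main}, but we prove the following.

\begin{theorem}\label{thm:all}
For every $r\ge2$, every $r$-coloring of $E(K_n)$ contains a monochromatic double star on at least
$$\frac{n}{r-1+\frac{1}{r^2-r+1}}$$
vertices.
\end{theorem}

For $r=3,4,5,6$ the coefficient of $n$ here is $\frac7{15},\frac{13}{40},\frac{21}{85},\frac{31}{156}$, compared with $\frac49,\frac5{16},\frac6{25},\frac7{36}$ in~\cite{GS}. Theorems~\ref{thm:main} and~\ref{thm:all} are proved in Section~\ref{sec:stars}.

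Our approach resembles, in outline, the treatment of the family $\{P_4,K_{1,3}\}$, which is exactly $\cD_4$, by Aharoni, Alon, Amir, Haxell, Hefetz, Jiang, Kronenberg and Naor~\cite{nice}. They observe that a color class with no member of this family is essentially a triangle factor. A degree count then gives an upper bound, and its case of equality is a decomposition of a complete graph into factors. For large $m$ the first step is no longer automatic, since a graph with no member of $\cD_{m+1}$ can have arbitrarily large components. It can be recovered, however, if all degrees are close enough to $m$. Counting only shows that they are close to $m$ on average. The heart of the proof is that this holds at every vertex and in every color.

\begin{theorem}\label{thm:degrees}
Let $r\ge7$ and $n\ge(r-1)m$. Suppose that an $r$-coloring of $E(K_n)$ has no monochromatic double star on more than $m$ vertices. Then the closed neighborhood of every vertex in every color has more than $5m/7$ vertices.
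\end{theorem}

We prove Theorem~\ref{thm:degrees} in Section~\ref{sec:degrees}, by a trace argument on the space of functions that are constant on the monochromatic neighborhoods of a single vertex.

The same argument applies to \emph{local $r$-colorings}, in which any number of colors may be used, but at most $r$ of them appear at each vertex. Gy\'arf\'as and S\'ark\"ozy~\cite{GSlocal} proved that such a coloring of $E(K_n)$ has a monochromatic component on at least $rn/(r^2-r+1)$ vertices, and that this is tight when a projective plane of order $r-1$ exists. For double stars they obtained roughly $(r+1)n/(r^2+1)$, and Letzter~\cite{Le} obtained the tight bound for triple stars. In Section~\ref{sec:local} we show that double stars suffice.

\begin{theorem}\label{thm:local}
For every $r\ge7$, every local $r$-coloring of $E(K_n)$ contains a monochromatic double star on at least $rn/(r^2-r+1)$ vertices.
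\end{theorem}

\section{Preliminaries and notation}

The open and closed neighborhoods of a vertex $v$ are denoted by $N(v)$ and $N[v]$. In a colored graph, a subscript $j$ refers to the graph formed by the edges of color $j$. The vertex set of $K_n$ is $V$, the indicator vector of $A\subseteq V$ is $\one_A$, and $\one=\one_V$. We write $I$ for the identity matrix and $J$ for the all-ones matrix. The \emph{Laplacian} of a graph $G$ is the symmetric matrix $L$ given by
$$f^TLg=\sum_{uv\in E(G)}(f(u)-f(v))(g(u)-g(v)).$$
It is positive semidefinite and $L\one=0$. The Laplacian of $K_n$ is $nI-J$.

A largest double star with central edge $uv$ has vertex set $N(u)\cup N(v)=N[u]\cup N[v]$. For an integer $m\ge2$, we call a graph \emph{$m$-bounded} if this set has at most $m$ elements for every edge $uv$. A coloring is $m$-bounded if all of its color classes are. The \emph{deficiency} of a vertex $v$ in an $m$-bounded graph is
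$$x(v)=m-|N[v]|\ge0 .$$

\begin{observation}\label{obs:path}
Let $v_0v_1\ldots v_k$ be a path in an $m$-bounded graph. Then
$$|N[v_k]\stm N[v_0]|\le\sum_{i=0}^{k-1}x(v_i)
\qquad\text{and}\qquad
|N[v_k]\cap N[v_0]|\ge m-\sum_{i=0}^{k}x(v_i).$$
\end{observation}

\begin{proof}
Since $|N[v_i]\cup N[v_{i+1}]|\le m$, the set $N[v_{i+1}]\stm N[v_i]$ has at most $x(v_i)$ elements. These sets cover $N[v_k]\stm N[v_0]$, which proves the first inequality. The second follows, as $|N[v_k]|=m-x(v_k)$.
\end{proof}

Part $(a)$ of the next lemma is the bound of Das~\cite{Das} on the largest Laplacian eigenvalue. We include a short proof, which also gives part $(b)$.

\begin{lemma}\label{lem:psd}
Let $L$ be the Laplacian of an $m$-bounded graph and let $B=mI-L$. Then
\begin{enumerate}
\item[$(a)$] $B$ is positive semidefinite;
\item[$(b)$] if $Bf=0$, then $f(u)=f(v)$ for any two non-adjacent vertices $u,v$ that have a common neighbor.
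\end{enumerate}
\end{lemma}

\begin{proof}
The matrix $LB=mL-L^2$ is symmetric and its rows sum to zero. For $u\ne v$ its $(u,v)$ entry is $-\omega(u,v)$, where
$$\omega(u,v)=\begin{cases} m-|N(u)\cup N(v)| & \text{if $uv$ is an edge},\\ |N(u)\cap N(v)| & \text{otherwise}.\end{cases}$$
All these numbers are non-negative, and so for every $f$ we have
$$f^TLBf=\sum_{\{u,v\}}\omega(u,v)(f(u)-f(v))^2\ge0 .$$
Hence every eigenvalue $\mu$ of $L$ satisfies $\mu(m-\mu)\ge0$, and thus $\mu\le m$. This proves $(a)$. If $Bf=0$, then every term of the sum vanishes, which proves $(b)$.
\end{proof}

\section{The degrees in colorings with no large double star}\label{sec:degrees}

In this section we show that a vertex cannot be joined to too much of $V$ by only some of its colors. As in~\cite{GS}, we use the fact that few edges of color $j$ leave a neighborhood in color $j$. The additional gain comes from treating several neighborhoods of one vertex together: $t$ neighborhoods provide $t$ test vectors in a space of dimension only $t-1$. We state the result so that it covers local colorings as well.

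\begin{claim}\label{cl:key}
Consider an $m$-bounded coloring of $E(K_n)$. Assume either that it is an $r$-coloring and $\gamma=1/n$, or that it is a local $r$-coloring and $\gamma=0$. Let $z$ be a vertex, choose $t\ge2$ colors that appear at $z$, and let $M$ be the number of edges at $z$ that have one of these colors. If $M>m$, then
$$\frac{(M-m)^2}{M}\le\frac{(t-1)^2}{t}\,(rm-n)(1-\gamma m).$$
\end{claim}

\begin{proof}
For an $r$-coloring put $V_j=V$ for every color $j$. For a local coloring let $V_j$ be the set of vertices at which $j$ appears. Let $I_j$ be the diagonal matrix with diagonal $\one_{V_j}$, let $L_j$ be the Laplacian of color $j$, and put $B_j=mI_j-L_j$. Each $B_j$ is positive semidefinite by Lemma~\ref{lem:psd}. Every vertex lies in at most $r$ of the sets $V_j$, and $\sum_jL_j=nI-J$. Therefore
\begin{equation}\label{eq:sum}
\sum_jf^TB_jf\le(rm-n)\|f\|^2\qquad\text{whenever } f^T\one=0 .
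\end{equation}

Assume that the chosen colors are $1,\ldots,t$. Put $A_j=N_j(z)$, $d_j=|A_j|$ and $U=A_1\cup\ldots\cup A_t$, so that $|U|=M$ and $0<d_j<M$. Let $W$ be the space of all real functions on $V$ that vanish outside $U$, are constant on each $A_j$, and sum to zero. Then $\dim W=t-1$. For a symmetric matrix $B$, let $\tr_WB$ be the sum of $f^TBf$ over an orthonormal basis of $W$. This does not depend on the basis. By~\eqref{eq:sum}, and since the other colors make a non-negative contribution,
\begin{equation}\label{eq:trace}
\sum_{j=1}^t\tr_WB_j\le(t-1)(rm-n).
\end{equation}

We now fix $j\le t$, omit it from the notation, and bound $\tr_WB$ from below. Let $\ell$ be the number of edges of color $j$ between $A$ and $V\stm A$. For $u\in A$, the double star on $zu$ shows that $u$ has at most $m-d$ neighbors outside $A$. Hence $\ell\le d(m-d)$. Define
$$p=\one_A-\frac dM\one_U\in W\qquad\text{and}\qquad g=\one_A-\gamma d\,\one,$$
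as well as
$$\alpha=md\Big(1-\frac dM\Big)-\ell,\qquad \alpha_0=d^2\Big(1-\frac mM\Big),\qquad \beta=md^2\Big(\frac1M-\gamma\Big).$$
The bound on $\ell$ gives $\alpha\ge\alpha_0>0$, and $\beta>0$ because $M<n$.

In both settings $Bg=mg-L\one_A$. We have $p^Tg=d(1-d/M)$. Moreover $p(u)-p(v)\le1$ for all $u\in A$ and $v\notin A$, so $p^TL\one_A\le\ell$. It follows that
$$p^TBg\ge\alpha\qquad\text{and}\qquad g^TBg=md(1-\gamma d)-\ell=\alpha+\beta .$$
The Cauchy--Schwarz inequality for $B$, and the fact that $y^2/(y+\beta)$ increases for $y>0$, now give
$$p^TBp\ge\frac{\alpha^2}{\alpha+\beta}\ge\frac{\alpha_0^2}{\alpha_0+\beta}=\frac{d^2(1-m/M)^2}{1-\gamma m}.$$
Extend $p/\|p\|$ to an orthonormal basis of $W$. Since $\|p\|^2=d(M-d)/M$, we obtain
$$\tr_WB\ge\frac{p^TBp}{\|p\|^2}\ge\frac{d}{M-d}\cdot\frac{(M-m)^2}{M(1-\gamma m)} .$$
Finally, the function $y/(M-y)$ is convex on $(0,M)$ and $\sum_jd_j=M$, so $\sum_{j=1}^td_j/(M-d_j)\ge t/(t-1)$. Summing the last display over $j$ and comparing with~\eqref{eq:trace} proves the claim.
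\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degrees}]
Put $q=r-1\ge6$, and suppose that $x_i(z)\ge2m/7$ for some vertex $z$ and color $i$. All monochromatic degrees are at most $m-1$, and $n-1>q(m-1)$. Hence all $r$ colors appear at $z$. We apply Claim~\ref{cl:key} to the $q$ colors other than $i$. Here
$$M=n-|N_i[z]|=n-m+x_i(z)\ge\Big(q-\frac57\Big)m .$$
The expression $(M-m)^2/M=M-2m+m^2/M$ increases with $M$ for $M\ge m$. The expression $(rm-n)(1-m/n)=(r+1)m-n-rm^2/n$ decreases with $n$ for $n\ge\sqrt r\,m$. It is thus at most its value at $n=qm$, which is $(q-1)m/q$. After dividing by $m$, the claim gives
$$q-3+\frac27+\frac{7}{7q-5}\le\frac{(q-1)^3}{q^2}=q-3+\frac3q-\frac1{q^2}.$$
For $q=6$ this says that $\frac{123}{259}\le\frac{17}{36}$, which is false since $123\cdot36=4428>4403=17\cdot259$. For $q\ge7$ it is false since $\frac27\ge\frac2q$ and $\frac7{7q-5}>\frac1q$.
\end{proof}

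We end this section by showing that small deficiencies force small components.

\begin{claim}\label{cl:ball}
Let $z$ be a vertex of an $m$-bounded graph. Suppose that $x(z)\le\sigma$, that $x(v)\le\tau$ for every vertex $v$, and that $\sigma+3\tau<m$. Then every vertex in the component of $z$ is at distance at most two from $z$, and this component has at most
$$\frac{(m-\sigma)(m-2\tau)}{m-2\tau-\sigma}$$
vertices.
\end{claim}

\begin{proof}
If $w$ were at distance three from $z$, then Observation~\ref{obs:path} would give $|N[w]\cap N[z]|\ge m-\sigma-3\tau>0$, a contradiction. This proves the first assertion.

Write $y=x(z)$. By the same observation, a vertex at distance two from $z$ has at least $m-2\tau-y$ neighbors in $N(z)$, while a vertex of $N(z)$ has at most $y$ neighbors outside $N[z]$. As $|N[z]|=m-y$, the order of the component is at most
$$(m-y)+\frac{(m-y)y}{m-2\tau-y}=\frac{(m-y)(m-2\tau)}{m-2\tau-y}.$$
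This is non-decreasing in $y$ for $0\le y\le\sigma$.
\end{proof}

\section{Monochromatic double stars}\label{sec:stars}

We prove Theorem~\ref{thm:main} in three claims. Fix an $r$-coloring of $E(K_n)$ with $r\ge7$, put $q=r-1$, and let $m$ be the order of its largest monochromatic double star. We assume that $n\ge qm$, and we have to show that $n=qm$ and that the coloring is affine. Put $B_j=mI-L_j$. By Theorem~\ref{thm:degrees},
\begin{equation}\label{eq:def}
x_j(v)<2m/7\qquad\text{for every vertex $v$ and every color $j$.}
\end{equation}
Call a monochromatic component \emph{small} if it has fewer than $9m/7$ vertices. In particular, a small component is a proper subset of $V$.

Once a small component is found, the first item of Theorem~\ref{thm:main} follows from the bipartite result of~\cite{LMP,Mu}. We derive it from Lemma~\ref{lem:psd} instead, because we also need the case of equality.

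\begin{claim}\label{cl:small}
There is a small component, and $n=qm$. Moreover, if $C$ is any small component, of color $i$, and $g=\one_C-\frac{|C|}{n}\one$, then $B_jg=0$ for every $j\ne i$.
\end{claim}

\begin{proof}
For any vertex $z$ we have $\sum_jx_j(z)=r(m-1)-(n-1)<m$. Hence $z$ has deficiency $\sigma<m/7$ in some color. By~\eqref{eq:def} we can apply Claim~\ref{cl:ball} to this color with $\tau=2m/7$. The component of $z$ then has fewer than $\frac{(6/7)(3/7)}{2/7}\,m=\frac97m$ vertices.

Now let $C$, $i$ and $g$ be as in the statement. Then $g\ne0$, $g^T\one=0$ and $L_ig=0$. Since $\sum_jB_j=(rm-n)I+J$ and $B_ig=mg$, we have
$$\sum_{j\ne i}g^TB_jg=(qm-n)\|g\|^2\le0 .$$
All the matrices $B_j$ are positive semidefinite. Thus $n=qm$, and $B_jg=0$ for $j\ne i$.
\end{proof}

We next show that the components of every color are the parts of a $K_m$-factor.

\begin{claim}\label{cl:factor}
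Every monochromatic component has exactly $m$ vertices, and any two components of different colors have exactly $m/q$ vertices in common.
\end{claim}

\begin{proof}
Let $C$ be a small component of color $i$, and put $c=|C|/q$, so that $0<c<3m/14$. Fix $j\ne i$. In this paragraph and the next, adjacency refers to color $j$. By Claim~\ref{cl:small} we have $L_j\one_C=m\one_C-c\one$. Together with Lemma~\ref{lem:psd}$(b)$, this gives the following.
\begin{enumerate}
\item[$(a)$] Every vertex outside $C$ has exactly $c$ neighbors in $C$, and every vertex of $C$ has exactly $m-c$ neighbors outside $C$.
\item[$(b)$] If a vertex of $C$ and a vertex outside $C$ have a common neighbor, then they are adjacent.
\end{enumerate}

Let $u\in C$ and put $T=N_j(u)\stm C$, so that $|T|=m-c$. If $v\in T$, then by $(b)$ all the neighbors of $v$ outside $C$ lie in $T$. Hence, by $(a)$ and~\eqref{eq:def},
$$|N_j[v]\cap T|>\frac{5m}7-c>\frac{m-c}2 .$$
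It follows that $T$ induces a connected graph. By $(b)$, adjacent vertices of $T$ have the same neighbors in $C$. Therefore all the vertices of $T$ have the same set $S$ of $c$ neighbors in $C$, and $u\in S$. By $(a)$, the neighbors of a vertex of $S$ outside $C$ are exactly the vertices of $T$, and by $(b)$ its neighbors in $C$ belong to $S$. Thus $S\cup T$ is the component of $u$. It has $m$ vertices, of which $c$ lie in $C$. By $(a)$, every component of color $j$ meets $C$, and so has this form.

We have shown that every component whose color is not $i$ has $m$ vertices and meets $C$ in $|C|/q$ vertices. Such a component is itself small. Using it in place of $C$, we see that the components of color $i$ have $m$ vertices too. Hence every component can play the role of $C$, and the claim follows.
\end{proof}

It remains to recognize the design, which is done by a standard count.

\begin{claim}
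The coloring is affine.
\end{claim}

\begin{proof}
Fix a vertex $v$ and let $D_1,\ldots,D_r$ be the monochromatic components containing it. They cover $V$. For every $i$, the $q$ sets $D_j\stm D_i$ with $j\ne i$ have $m-m/q$ elements each, and they cover $V\stm D_i$, which has $q(m-m/q)$ elements. Hence they are pairwise disjoint. In other words, $D_j\cap D_k\subseteq D_i$ whenever $j\ne k$.

Call two vertices equivalent if they lie in a common component in every color. We have just seen that this happens as soon as they do so in two colors. By Claim~\ref{cl:factor} every equivalence class has $m/q$ vertices. So there are $q^2$ classes, and every component is a union of $q$ of them. Any two classes lie in exactly one common component, and all the edges between them have its color. The classes and the components are therefore the points and the lines of an affine plane of order $q$, whose parallel classes are the colors.
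\end{proof}

This completes the proof of Theorem~\ref{thm:main}. The bound for general $r$ is obtained by applying Claim~\ref{cl:key} to all the colors at a vertex.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Let $r\ge2$, and consider an $r$-coloring of $E(K_n)$ whose largest monochromatic double star has $m$ vertices. We may assume that $n>(r-1)m$. For $s\ge2$, replace every vertex with $s$ copies, keep the colors between copies of different vertices, and color the remaining edges arbitrarily. The closed neighborhood of a copy of $v$ in color $j$ consists of copies of vertices of $N_j[v]$. Hence the new coloring of $E(K_{sn})$ is $sm$-bounded.

Since $sn-1>(r-1)sm$, all $r$ colors appear at every vertex, and Claim~\ref{cl:key} applies with $t=r$ and $M=sn-1$. Dividing by $s$ and letting $s$ tend to infinity, we get
$$\frac{(n-m)^2}{n}\le\frac{(r-1)^2}{r}\,(rm-n)\,\frac{n-m}{n}.$$
This rearranges to $(r^2-r+1)n\le r(r^2-2r+2)m$. As $r(r^2-2r+2)=(r-1)(r^2-r+1)+1$, the theorem follows.
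\end{proof}

\section{Local colorings}\label{sec:local}

In this section we prove Theorem~\ref{thm:local}. Let $r\ge7$, and suppose that there is an $m$-bounded local $r$-coloring of $E(K_n)$ with
\begin{equation}\label{eq:large}
n>\Big(r-1+\frac1r\Big)m .
\end{equation}
Giving every monochromatic component a color of its own preserves these assumptions. We may thus assume that the edges of each color $j$ form a connected graph $G_j$, whose vertex set $V_j$ consists of the vertices at which $j$ appears. Since $n-1>(r-1)(m-1)$, every vertex lies in exactly $r$ of the sets $V_j$.

\begin{claim}\label{cl:locdef}
We have $x_j(v)<0.243m$ for every color $j$ and every $v\in V_j$. Every $G_j$ has diameter at most two, and some $G_j$ has fewer than $1.16m$ vertices.
\end{claim}

\begin{proof}
Suppose that $x_j(v)\ge\xi m$, where $\xi=0.243$. Apply Claim~\ref{cl:key} to the other $r-1$ colors at $v$. By~\eqref{eq:large} we have $M>(r-2+1/r+\xi)m$ and $rm-n<(r-1)m/r$. The claim gives $M-2m+m^2/M<(r-2)^2m/r$, and hence
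$$\xi+\frac1{r-2+1/r+\xi}<\frac3r .$$
For $r=7$ the left-hand side exceeds $0.243+0.1856>3/7$. For $r=8$ it exceeds $0.243+0.15>3/8$. For $r\ge9$ it exceeds $2/r+1/r$. This contradiction proves the first assertion.

The bound on the diameter follows from Claim~\ref{cl:ball} with $\sigma=\tau=0.243m$. The $r$ deficiencies of any vertex sum to less than $rm-n$, so one of them is less than $(r-1)m/r^2<m/8$. By Claim~\ref{cl:ball} with $\sigma=m/8$, the corresponding graph has at most $\frac{0.875\cdot0.514}{0.389}m<1.16m$ vertices.
\end{proof}

Let $C=V_i$ be a smallest set among the sets $V_j$, and put $s=|C|<1.16m$. As in~\cite{GSlocal,Le}, we count the edges between $C$ and $V\stm C$. Since $s$ may exceed $m$, we need the fact that a color with more than $m$ vertices covers these edges less efficiently. Put $\eta=4\cdot0.243=0.972$, and define the non-increasing function
$$h(y)=\begin{cases} m & \text{if } y\le m,\\[1mm] \dfrac{\eta my}{y-(1-\eta)m} & \text{if } y\ge m.\end{cases}$$
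For $j\ne i$ put $a_j=|V_j\cap C|$ and $b_j=|V_j\stm C|$, and let $e_j$ be the number of edges of $G_j$ between $C$ and $V\stm C$.

\begin{claim}\label{cl:cross}
For every $j\ne i$ we have $e_j\le h(s)\,a_jb_j/(a_j+b_j)$.
\end{claim}

\begin{proof}
Put $y=a_j+b_j\ge s$. It suffices to prove that $e_j\le h(y)a_jb_j/y$. If $y\le m$, this follows from $e_j\le a_jb_j$. Assume then that $y>m$.

Call a pair of vertices of $G_j$ \emph{crossing} if exactly one of them lies in $C$. We count the pairs $(uv,w)$ in which $uv$ is a crossing edge of $G_j$ and $w\in V_j\stm(N_j(u)\cup N_j(v))$. There are at least $e_j(y-m)$ of them. In each such pair, $w$ forms a crossing non-edge with exactly one of $u$ and $v$, and the third vertex is adjacent to exactly one end of this non-edge. The non-edge and the third vertex determine the pair.

By Claim~\ref{cl:locdef}, the ends of a non-edge of $G_j$ are joined by a path of length two. Applying Observation~\ref{obs:path} to this path in both directions, we see that at most $\eta m$ vertices are adjacent to exactly one of them. Hence
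$$e_j(y-m)\le\eta m(a_jb_j-e_j),$$
which rearranges to the required inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Summing over $j\ne i$, we have $\sum a_j=(r-1)s$, $\sum b_j=r(n-s)$ and $\sum e_j=s(n-s)>0$. The function $ab/(a+b)$ is concave and homogeneous of degree one, and hence superadditive. Claim~\ref{cl:cross} therefore gives
$$s(n-s)\le h(s)\,\frac{(r-1)s\cdot r(n-s)}{rn-s},$$
that is, $rn\le s+r(r-1)h(s)$. If $s\le m$, the right-hand side is at most $(r^2-r+1)m$. The same is true if $m<s<1.16m$, because then
$$r(r-1)(m-h(s))=\frac{r(r-1)(1-\eta)m}{s-(1-\eta)m}\,(s-m)\ge\frac{42\cdot0.028}{1.16}\,(s-m)\ge s-m .$$
In both cases we have a contradiction to~\eqref{eq:large}.
\end{proof}

\section{Concluding remarks and open problems}

Question~\ref{qst:main} remains open for $r\in\{3,4,5,6\}$, and so does the corresponding problem for subgraphs of diameter three.

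Our proof uses the other colors to bound the deficiencies in one color, and then shows that a color class with small deficiencies is disconnected. The second step has a natural limit. Replace each vertex of a long cycle with a clique on $m/4$ vertices, and each edge with a complete bipartite graph. The resulting graph is connected and $m$-bounded, and all its deficiencies equal $m/4$. On the other hand, deficiencies in an affine coloring can be as large as $m/(r-1)-1$. A sharper form of Claim~\ref{cl:key}, which does not suffice for $r\le6$ as it stands, may well handle $r=5$ and $r=6$. For $r=3$ and $r=4$, however, a bound on the largest deficiency cannot by itself force a color class to be disconnected.

The case $r=3$ seems to be the most delicate one. Split the six parallel classes of the affine plane of order five into three pairs, and give each pair a color. In the resulting coloring of $E(K_{25})$ all three colors are connected, and yet the largest monochromatic double star has only $13$ vertices. This leads to the following question.

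\begin{question}
Is there an $\varepsilon>0$ such that every $3$-coloring of $E(K_n)$ whose three color classes are connected and spanning contains a monochromatic double star on at least $(1/2+\varepsilon)n$ vertices?
\end{question}

\begin{thebibliography}{99}

\bibitem{nice} R. Aharoni, N. Alon, M. Amir, P. Haxell, D. Hefetz, Z. Jiang, G. Kronenberg and A. Naor, Ramsey-nice families of graphs, \emph{European J. Combin.} 72 (2018), 29--44.

\bibitem{CMPR} E. Carlson, R. R. Martin, B. Peng and M. Ruszink\'o, Large monochromatic components of small diameter, \emph{J. Graph Theory} 99 (2022), 247--250.

\bibitem{Das} K. C. Das, An improved upper bound for Laplacian graph eigenvalues, \emph{Linear Algebra Appl.} 368 (2003), 269--278.

\bibitem{Fu} Z. F\"uredi, Maximum degree and fractional matchings in uniform hypergraphs, \emph{Combinatorica} 1 (1981), 155--162.

\bibitem{G77} A. Gy\'arf\'as, Partition coverings and blocking sets in hypergraphs (in Hungarian), \emph{Commun. Comput. Autom. Inst. Hungar. Acad. Sci.} 71 (1977).

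\bibitem{G11} A. Gy\'arf\'as, Large monochromatic components in edge colorings of graphs: a survey, in: \emph{Ramsey Theory: Yesterday, Today, and Tomorrow}, Birkh\"auser, 2011, 77--96.

\bibitem{GSlocal} A. Gy\'arf\'as and G. N. S\'ark\"ozy, Size of monochromatic components in local edge colorings, \emph{Discrete Math.} 308 (2008), 2620--2622.

\bibitem{GS} A. Gy\'arf\'as and G. N. S\'ark\"ozy, Size of monochromatic double stars in edge colorings, \emph{Graphs Combin.} 24 (2008), 531--536.

\bibitem{Le} S. Letzter, Large monochromatic triple stars in edge colourings, \emph{J. Graph Theory} 80 (2015), 323--328.

\bibitem{LMP} H. Liu, R. Morris and N. Prince, Highly connected monochromatic subgraphs of multicolored graphs, \emph{J. Graph Theory} 61 (2009), 22--44.

\bibitem{Mu} D. Mubayi, Generalizing the Ramsey problem through diameter, \emph{Electron. J. Combin.} 9 (2002).

\bibitem{Ru} M. Ruszink\'o, Large components in $r$-edge-colorings of $K_n$ have diameter at most five, \emph{J. Graph Theory} 69 (2012), 337--340.

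\bibitem{Sa} G. N. S\'ark\"ozy, Improved monochromatic double stars in edge colorings, \emph{Graphs Combin.} 38 (2022).

\end{thebibliography}

\end{document}
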